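\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}_{\mathrm c}}
\newcommand{\gt}{\mathfrak{g}_{\mathrm t}}
\newcommand{\gn}{\mathfrak{g}_{\mathrm n}}
\newcommand{\gRe}{\mathfrak{g}_{0}^{\Re}}
\newcommand{\gIm}{\mathfrak{g}_{0}^{\Im}}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Models with exotic symmetries in $\C^3$]{A short proof of the
classification of polynomial models with exotic symmetries in $\C^3$}
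\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a polynomial model of a Levi-degenerate hypersurface, 2-jet determination
can fail because of the so-called exotic symmetries. Kol\'a\v r, Liczman and
Meylan classified the models in $\C^3$ that have an exotic symmetry and a
symmetry algebra of dimension at least four. We give a short proof of this
classification, using rational coordinates in which the exotic symmetry is a
translation. The proof also corrects the list: two of its nine rows must be
enlarged by an infinite family of models.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e \cite{Po} asked when two germs of real hypersurfaces are
biholomorphically equivalent. At a Levi-nondegenerate point, Chern and Moser
\cite{CM} answered the question by comparing the hypersurface with a
hyperquadric, and it follows from their work that automorphisms are determined
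by 2-jets. At a degenerate point of finite Catlin multitype, the role of the
hyperquadric passes to a weighted homogeneous polynomial model
$\Im w=P(z,\bar z)$.

Kol\'a\v r, Meylan and Zaitsev \cite{KMZ} found the graded structure of the
symmetry algebra $\g$ of such a model. One summand, $\gc$, has no counterpart
for hyperquadrics. Its nonzero elements, the exotic symmetries, can vanish to
arbitrarily high order. In $\C^3$, Kol\'a\v r and Meylan \cite{KM16} showed
that $\dim\gc\le1$ and expressed the models with $\gc\ne0$ through chains of
polynomials. Starting from these chains, Kol\'a\v r, Liczman and Meylan
\cite{KLM} listed the models with $\gc\ne0$ and $\dim\g\geq4$.

The purpose of this paper is to derive that classification by a shorter route.
To state it we need two families of polynomials; the remaining notation is
explained in Section~\ref{sec:prelim}. The first family is
\begin{equation}\label{H}
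 H_r(v)=\frac{\Im v^r}{\Im v}=\sum_{j=0}^{r-1}v^j\bar v^{\,r-1-j},\qquad r\ge1.
\end{equation}
The second is
\begin{equation}\label{mon}
 \sum_{K,N,m}\Re\bigl(\tau_{KNm}(z_1^pz_2^q)^N\bigr)\,
 |z_1|^{2(Kp-m\alpha)}|z_2|^{2(Kq-m\beta)}\bigl(\Re z_1^\alpha z_2^\beta\bigr)^m .
\end{equation}
Here $p,q\ge0$ are coprime and $\alpha,\beta\ge-1$ are integers with
$p\beta\ne q\alpha$ and $\alpha\mu_1+\beta\mu_2>0$, where $\mu_j$ is the weight
of $z_j$. We require $p=0$ if $\alpha=-1$, and $q=0$ if $\beta=-1$. The terms
have $K\ge1$, $N,m\ge0$, $Kp\ge m\alpha$ and $Kq\ge m\beta$, and some nonzero
term has $m\ge1$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|l|l|}
\hline
Row&$\g$&$\gt$&$\gRe$&$\gIm$&$\g_1$&$P$&Reference\\
\hline
1&10&2&1&1&1&$\Re\bar z_1z_2^n$&Prop.~\ref{dims}\\
2&7&1&1&1&1&$|z_1|^{2k}(\Re z_2)^m$&Prop.~\ref{dims}\\
3&6&0&1&1&1&$|z_1|^{2k}|z_2|^{2l}(\Re z_1^\alpha z_2^\beta)^m$&Cor.~\ref{g1}\\
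4&6&2&0&1&0&$\Re\bar z_1z_2^n+|z_2|^{n+1}$, $n$ odd&Prop.~\ref{dims}\\
5&5&2&0&0&0&$\Re\bar z_1z_2^n+Q(z_2,\bar z_2)$&Prop.~\ref{dims}\\
6&5&1&1&0&0&$H_r(z_2^n)\Re\bar z_1z_2^n$&Prop.~\ref{dims}\\
7&4&0&1&0&0&\eqref{mon}, $m$ and $2K+N$ fixed&Thm.~\ref{rot}\\
8&4&0&0&1&0&\eqref{mon}, $N=0$ in all terms&Thm.~\ref{rot}\\
9&4&1&0&0&0&$H_r(z_2^n)\Re\bar z_1z_2^n+Q(z_2,\bar z_2)$&Prop.~\ref{dims}\\
\hline
\end{tabular}
\medskip
\caption{Models and real dimensions. Here $n,r\ge2$, and $k,m\geq1$ in row~2.
Row~3 is a single term of \eqref{mon} with $N=0$. The polynomial $Q$ is real,
has no pluriharmonic terms, and is homogeneous of the same degree as the first
summand. Outside row~8 the two weights are equal.}
\label{table}
\end{table}

\begin{theorem}\label{main}
Let $M_P\subset\C^3$ be a holomorphically nondegenerate model of finite Catlin
multitype with $\gc\ne0$. Then $\dim\gc=1$, the rotations are simultaneously
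diagonalizable, and $\g_0=\langle E\rangle\oplus\gRe\oplus\gIm$. Either
$\g=\langle W,E\rangle\oplus\gc$, or $P$ is equivalent to a polynomial in
Table~\ref{table}.

Conversely, a model given by a polynomial in the table has $\gc\ne0$. Its
dimensions are those of the first row containing an equivalent polynomial. The
summand $\gn$ has dimension $2$ in row~1 and vanishes otherwise.
\end{theorem}

This is the theorem of \cite{KLM} with one correction. In that paper rows~6
and~9 appear only with $r=2$, where $H_2(v)=2\Re v$. The values $r\ge3$ cannot
be left out, as Example~\ref{new} shows.

Our proof rests on one observation. An exotic symmetry $X$ has a polynomial
first integral $u$, and there is a rational function $t$ with $Xt=i$. In the
coordinates $(u,t)$ the field $X$ is a translation, so $P$ is a polynomial in
$u$, $\bar u$ and $\Re t$. The other symmetries can then be read off from this
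polynomial. No chains have to be normalized, decomposed or summed, and we need
neither the Jordan decomposition of rotations nor the classification of models
with nonabelian $\g_0$ or with $\gn\neq0$. The only result we quote is the
structure theorem of \cite{KMZ}.

Several ingredients come from earlier work. The function $t$ is the local slice
construction from the theory of locally nilpotent derivations \cite{F}.
Proposition~\ref{normal} is a closed form of the chain theorem of \cite{KM16},
where it is also proved that a polynomial first integral is determined by its
weight, up to a factor. From \cite{KLM} we take formula \eqref{mon}, the idea
that a rotation makes $X$ monomial, and the division of the tubular case
according to a commutator. A special case of Lemma~\ref{prop} is used there
too. Row~1 was studied in \cite{KM11}, and Lemma~\ref{gn} is a special case of
a theorem in \cite{KM19}.

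Section~\ref{sec:prelim} sets up the notation and constructs $u$ and $t$.
Rotations are treated in Section~\ref{sec:rot} and tubular symmetries in
Section~\ref{sec:tub}. Section~\ref{sec:sol} identifies the case $\dim\g=3$ and
completes the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Catlin multitype}
Give $w$ the weight $1$, and give $z_j,\bar z_j$ a positive rational weight
$\mu_j$. Then $\p_j=\p_{z_j}$ has weight $-\mu_j$. Homogeneity will refer to
these weights. A monomial is \emph{mixed} if it involves both holomorphic and
antiholomorphic variables. A \emph{model} is a hypersurface
\[
 M_P=\{(z,w)\in\C^2\times\C:\ \Im w=P(z,\bar z)\},
\]
where $P$ is a real homogeneous polynomial of weight $1$ with only mixed
monomials, and $\mu_1,\mu_2$ are the multitype weights \cite{C,K10}. The last
condition means that $\mu_1,\mu_2$, listed in decreasing order, are
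lexicographically least among the weights for which $M_P$ has such an equation,
up to terms of higher weight, in some holomorphic coordinates.

We do not fix the order of the weights. Two polynomials are \emph{equivalent} if
they are related by weight-preserving polynomial changes of $z$, an interchange
of $z_1$ and $z_2$, and a real rescaling of $w$. Only such changes of
coordinates will be applied to $M_P$.

We use the multitype through the following fact and its mirror image.
\begin{itemize}
\item[(M)] If $\mu_1>\mu_2$, then $P$ contains a monomial in $z_1,\bar z_1$ alone.
\end{itemize}
Indeed, otherwise the least ordinary degree $d$ of a monomial of $P$ exceeds
$1/\mu_1$, and $(1/d,1/d)$ is a smaller pair of weights.

Call a polynomial field $Z=f_1(z)\p_1+f_2(z)\p_2$ \emph{planar}. All our models
are holomorphically nondegenerate, which amounts to the following.
\begin{itemize}
\item[(N)] $ZP\ne0$ for every nonzero planar field $Z$.
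\end{itemize}

\subsection{The graded algebra of symmetries}
A germ $S$ of a holomorphic vector field at $0$ is a \emph{symmetry} if
\begin{equation}\label{tang}
 \Im Sw=2\Re SP\quad\text{on }M_P.
\end{equation}
The real Lie algebra $\g$ of symmetries contains $W=\p_w$ and the Euler field
$E=w\p_w+D$, where $D=\mu_1z_1\p_1+\mu_2z_2\p_2$.

\begin{theorem}[\cite{KMZ}]\label{KMZ}
The algebra $\g$ is the direct sum of its homogeneous components, whose weights
lie in $[-1,1]$, and $\g_{-1}=\langle W\rangle$. The component $\g_1$ consists
of the fields $cw^2\p_w+wZ$, where $c\in\R$ and $Z$ is a planar field of weight
zero with $ZP=cP$.
\end{theorem}

By (N), an element of $\g_1$ is determined by $c$, so $\dim\g_1\le1$.

A field is \emph{rigid} if it commutes with $W$, that is, if it has the form
$Z+h(z)\p_w$ with $Z$ planar. For such a field \eqref{tang} reads
\begin{equation}\label{rigid}
 2\Re ZP=\Im h .
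\end{equation}
If $Z(0)=0$, the left side has only mixed monomials, so both sides vanish. Thus
a homogeneous rigid symmetry of weight $>-1$ that vanishes at $0$ is planar.

Since $\operatorname{ad}W$ lowers weights by one, we can write
\[
 \g=\langle W\rangle\oplus\gt\oplus\g_0\oplus\gc\oplus\gn\oplus\g_1
\]
with the following summands. The \emph{tubular} symmetries $\gt$ have weights in
$(-1,0)$ and are rigid. The component $\g_0$ is spanned by $E$ and its rigid
elements, the \emph{rotations}. Those that are diagonal in some coordinates,
with real or with imaginary eigenvalues, form the sets $\gRe$ and $\gIm$. Among
the symmetries with weights in $(0,1)$, the rigid ones form $\gc$, and $\gn$ is
a graded complement, which $\operatorname{ad}W$ embeds in $\gt$. The nonzero
elements of $\gc$ are called \emph{exotic}. Rotations and exotic symmetries are
planar.

\subsection{Straightening an exotic symmetry}

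\begin{lemma}\label{prop}
If two planar symmetries $X\ne0$ and $Z$ annihilate the same nonconstant
polynomial, then $Z\in\R X$.
\end{lemma}

\begin{proof}
We have $Z=\phi X$ for a rational function $\phi$. Since $\Re XP=0$, we get
$0=2\Re ZP=(\phi-\bar\phi)XP$. By (N), $\phi$ is real-valued, hence constant.
\end{proof}

\begin{proposition}\label{normal}
Let $\gc\ne0$. Then $\gc=\R X$ for a homogeneous field $X$ of some weight
$\nu>0$, and the following hold.
\begin{enumerate}
\item There is a homogeneous polynomial $u(z)$ of weight $\kappa>0$ such that
the homogeneous rational first integrals of $X$ are the functions $cu^j$ with
$c\in\C$, $j\in\Z$.
\item There is a homogeneous polynomial $f(z)$ with $X^2f=0\ne Xf$. Hence
$t=if/Xf$ satisfies $Xt=i$.
\item Let $t$ be any homogeneous rational solution of $Xt=i$, and put $x=\Re t$.
Then $(u,t)$ are coordinates near a generic point, $X=i\p_t$, and
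\begin{equation}\label{nf}
 P=\sum c_{abm}\,u^a\bar u^b x^m,\qquad a,b\ge1,\quad m\geq 0,\quad
 \kappa(a+b)-\nu m=1,
\end{equation}
with $m\ge1$ in some nonzero term.
\end{enumerate}
\end{proposition}

\begin{proof}
Expand $P$ in powers of $\bar z$, and let $V\subset\C[z]$ be the span of the
coefficients. This is a finite-dimensional graded space with positive weights.
Since $P$ is real, $P\in V\otimes\overline V$. A planar symmetry $Z$ preserves
$V$, because $ZP=-\bar ZP$. By (N) it annihilates $V$ only if $Z=0$.

Let $g\in V$ be a nonzero homogeneous element of largest weight. Every exotic
symmetry annihilates $g$, so $\dim\gc=1$ by Lemma~\ref{prop}. The generator $X$
raises weights, so it is nilpotent and nonzero on $V$. This gives (2), with
$f\in V$.

The fields $X$ and $D$ are generically independent, since $Xg=0\ne Dg$. A first
integral of weight zero is annihilated by both, hence constant. So the weight
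embeds the group of nonzero homogeneous rational first integrals, modulo
constants, into the cyclic group $\Z\mu_1+\Z\mu_2$. Let $u$ be a generator of
positive weight. A positive power of $u$ is a multiple of $g$, so $u$ is a
polynomial. This proves (1).

The equations $Xu=0$ and $Xt=i$ show that $(u,t)$ are local coordinates in which
$X=i\p_t$. A homogeneous $F\in V$ is annihilated by a power of $X$. Therefore it
is a polynomial in $t$ whose coefficients are homogeneous rational first
integrals, that is, a combination of products $u^at^j$. Here $a\ge1$, because
$F$ has positive weight and $t$ has weight $-\nu$. Thus $P$ is a polynomial in
$u,\bar u,t,\bar t$ divisible by $u\bar u$. Finally, $\Re XP=0$ says that $P$
does not depend on $\Im t$, and $XP\ne0$ says that it does depend on $x$.
\end{proof}

From now on $\gc\ne0$, and $X,u,t,x$ are as in Proposition~\ref{normal}. A
\emph{term} of $P$ is a nonzero term of \eqref{nf}.

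\section{Rotations in the presence of an exotic symmetry}\label{sec:rot}

We first show that a single rotation turns $u$ and $t$ into monomials. Assign to
$z_1,z_2$ the \emph{bidegrees} $(1,0),(0,1)$, and to $\p_1,\p_2$ their
negatives.

\begin{theorem}\label{diag}
A nonzero rotation $Y$ is diagonal in suitable coordinates, and $Y\notin\C D$.
In any coordinates in which $Y$ is diagonal, all rotations are diagonal, and
after rescaling a variable we may take
\begin{equation}\label{ut}
 u=z_1^pz_2^q,\qquad t=z_1^{-\alpha}z_2^{-\beta},\qquad
 X=\frac{i\,z_1^\alpha z_2^\beta}{p\beta-q\alpha}\,(qz_1\p_1-pz_2\p_2),
\end{equation}
with $p,q,\alpha,\beta$ as in \eqref{mon}.
\end{theorem}

\begin{proof}
Since $\gc=\R X$, we have $[Y,X]=\rho X$ with $\rho$ real. Hence $Yu$ is a first
integral, and $Yu=\lambda u$ for some $\lambda\in\C$. Lemma~\ref{prop} gives
$\lambda\ne0$. This applies to every nonzero rotation. A commutator of rotations
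annihilates $u$, so rotations commute.

Say $\mu_1\ge\mu_2$, and put $e=\mu_1/\mu_2$. After a linear change if $e=1$,
\[
 Y=\lambda_1z_1\p_1+\lambda_2z_2\p_2+R,\qquad R=\varepsilon z_2^e\p_1,
\]
where $\varepsilon=0$ unless $e$ is an integer. Suppose that
$\lambda_1=e\lambda_2$, so that $Y=cD+R$ with $c\in\C$. The operators $R$,
$R+\bar R$ and $\operatorname{ad}R$ lower the degree in the first variable, so
they have no nonzero eigenvalue. Therefore $[Y,X]=\rho X$ gives $c=\rho/\nu\in\R$.
Then $(Y+\bar Y)P=0$ gives $c=0$, and $Yu=\lambda u$ gives $\lambda=0$, a
contradiction. So $\lambda_1\ne e\lambda_2$. In particular $Y\notin\C D$, and
replacing $z_1$ by $z_1+\varepsilon z_2^e/(\lambda_1-e\lambda_2)$ makes $Y$
diagonal.

When $Y$ is diagonal, $Y$ and $D$ span all diagonal fields over $\C$. Every
rotation commutes with both, so it is diagonal. Likewise $u$ and $X$ are common
eigenvectors, so they have bidegrees $(p,q)$ and $(\alpha,\beta)$. The invariant
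space $V$ is spanned by monomials, so the polynomial $f$ in
Proposition~\ref{normal} can be taken to be a monomial. Then $t$ is a multiple
of $z_1^{-\alpha}z_2^{-\beta}$, and we rescale to make the factor~$1$.

The integers $p,q$ are coprime by Proposition~\ref{normal}(1), and
$p\beta\ne q\alpha$ because $u,t$ are independent. The equations $Xu=0$, $Xt=i$
give the formula for $X$. The other conditions on $p,q,\alpha,\beta$ hold
because $X$ is polynomial and has positive weight.
\end{proof}

\begin{theorem}\label{rot}
Suppose that \eqref{ut} holds. Then $P$ has the form \eqref{mon}, with
$K=\min(a,b)$ and $N=|a-b|$ in the notation of \eqref{nf}. Every diagonal
rotation is the sum of a real and an imaginary diagonal rotation. Moreover:
\begin{enumerate}
\item A nonzero real diagonal rotation exists if and only if $a+b=2K+N$ and $m$
are the same in all terms. It is then a real multiple of
$mu\p_u-(a+b)t\p_t$, and $\mu_1=\mu_2$.
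\item A nonzero imaginary diagonal rotation exists if and only if $a=b$ in all
terms. It is then a real multiple of $iu\p_u$.
\end{enumerate}
\end{theorem}

\begin{proof}
The products $u^a\bar u^bt^j\bar t^{\,l}$ are distinct Laurent monomials in
$z,\bar z$. So each term of \eqref{nf} is itself a polynomial, which means that
\begin{equation}\label{poly}
 ap,\,bp\ge m\alpha,\qquad aq,\,bq\ge m\beta .
\end{equation}
Substituting $x=|z_1^\alpha z_2^\beta|^{-2}\Re z_1^\alpha z_2^\beta$ gives
\eqref{mon}.

Since $z_1\p_1=pu\p_u-\alpha t\p_t$ and $z_2\p_2=qu\p_u-\beta t\p_t$, the fields
$u\p_u$ and $t\p_t$ form a basis of the real diagonal fields. Let
$Y=\lambda u\p_u+\sigma t\p_t$. If $Y$ is a rotation, then $\sigma$ is real,
because $[Y,X]=-\sigma X$. For real $\sigma$, the operator $Y+\bar Y$ multiplies
$u^a\bar u^bx^m$ by $\lambda a+\bar\lambda b+\sigma m$. Hence $Y$ is a rotation
if and only if
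\begin{equation}\label{rotcond}
 \sigma\in\R,\qquad (a+b)\Re\lambda+m\sigma=0,\qquad (a-b)\Im\lambda=0
\end{equation}
for all terms. This gives the splitting and (2).

A real solution $(\lambda,\sigma)\ne0$ exists if and only if the points
$(a+b,m)$ lie on a line through the origin. They already lie on the line
$\kappa(a+b)-\nu m=1$, so this happens if and only if they coincide. In that
case all monomials of $P$ have the same degree in $(z_1,\bar z_1)$ and the same
degree in $(z_2,\bar z_2)$. Both degrees are positive by (N), so $\mu_1=\mu_2$
by (M).
\end{proof}

\begin{corollary}\label{g1}
The following are equivalent: $\g_1\ne0$; both $\gRe$ and $\gIm$ are nonzero;
$P$ is equivalent to a polynomial in row~3.
\end{corollary}

\begin{proof}
If $\g_1\neq0$, there is a planar field $Z$ of weight zero with $ZP=P$. Then
$iZ$ and $Z-2D$ are rotations. They are independent over $\R$, because
$iZ\notin\C D$ by Theorem~\ref{diag}. So both kinds of rotation occur, by
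Theorem~\ref{rot}. If both kinds occur, the same theorem gives
$P=c|u|^{2K}x^m$, which is row~3. For this polynomial,
$Kw^2\p_w+wu\p_u$ lies in $\g_1$.
\end{proof}

\section{Tubular symmetries in the presence of an exotic symmetry}\label{sec:tub}

\begin{theorem}\label{tub}
If $\gt\ne0$, then $\mu_1=\mu_2$ and $P$ is equivalent to one of
\begin{align}
 &H_r(z_2^n)\Re\bar z_1z_2^n+Q(z_2,\bar z_2),&&n\ge2,\ r\ge1,\label{A}\\
 &|z_1|^{2k}(\Re z_2)^m,&&k,m\ge1.\label{B}
\end{align}
\end{theorem}

Let $T\in\gt$ be a nonzero homogeneous element of largest weight. The symmetry
$[X,T]$ is rigid, and its weight lies strictly between the weights of $T$ and
$X$. It is therefore either zero or a nonzero rotation. The theorem follows from
the next two lemmas.

\begin{lemma}\label{commute}
If a nonzero homogeneous $T\in\gt$ commutes with $X$, then $\mu_1=\mu_2$, and in
suitable coordinates $P$ is given by \eqref{A} and
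\[
 X=iz_2^n\p_1,\qquad T=i\p_1+z_2^{rn}\p_w,\qquad u=z_2,\qquad t=z_1z_2^{-n}.
\]
\end{lemma}

\begin{proof}
Write $T=Z+h\p_w$, so that $[X,Z]=0$ and $Xh=0$. The polynomial $Zu$ is a first
integral of weight less than $\kappa$, hence a constant. If $Z(0)=0$, then $T$
is planar and annihilates $u$, contrary to Lemma~\ref{prop}. So, after
interchanging the variables if necessary, $Z=c\p_1+c'z_1^j\p_2$ with $c\ne0$.
Subtracting a multiple of $z_1^{j+1}$ from $z_2$ and rescaling $z_1$, we obtain
$Z=i\p_1$. The coefficients of $X$ now depend only on $z_2$.

If $Zu\ne0$, we can use $u$ as the coordinate $z_1$. Then $X$ is a multiple of
$z_2^e\p_2$ with $e\ge2$. For this field $X^2f=0$ implies $Xf=0$ for every
polynomial $f$, contrary to Proposition~\ref{normal}(2). Hence $Zu=0$, so that
$Xz_2=0$ and we may take $u=z_2$. After rescaling $z_2$ we have $X=iv\p_1$,
where $v=z_2^n$ and $n\ge1$. We take $t=z_1/v$.

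The first integral $h$ equals $cz_2^s$ for some $c\in\C$ and $s\geq1$, and
$Z=iv^{-1}\p_t$. So \eqref{rigid} becomes
\begin{equation}\label{key}
 P_x\,\Im z_2^n=|z_2|^{2n}\,\Im(cz_2^s),
\end{equation}
where $P_x\neq0$ is the derivative of \eqref{nf} with respect to $x$. Thus
$c\ne0$. Setting $z_2=1$ shows that $c$ is real, and setting $z_2=e^{i\pi/n}$
shows that $s=rn$ for an integer $r\geq 1$. We rescale $w$ to make $c=1$. Then
$P_x=|v|^2H_r(v)$, and integration gives
\begin{equation}\label{Gx}
 P=|v|^2H_r(v)\,x+Q(z_2,\bar z_2)=H_r(v)\Re\bar z_1v+Q(z_2,\bar z_2).
\end{equation}

No monomial of $P$ involves $z_1,\bar z_1$ alone, so $\mu_1\le\mu_2$ by (M). If
$\mu_1<\mu_2$, then $Q\ne0$ by (M), and so $1/\mu_2$ is an integer. But then
$\mu_1/\mu_2=1/\mu_2-rn$ is an integer in $(0,1)$, which is absurd. Hence
$\mu_1=\mu_2$, and $\nu>0$ gives $n\ge2$.
\end{proof}

\begin{lemma}\label{noncommute}
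If $T\in\gt$ and $Y=[X,T]$ is a nonzero rotation, then $\mu_1=\mu_2$ and $P$ is
equivalent to \eqref{B}.
\end{lemma}

\begin{proof}
Use the coordinates of Theorem~\ref{diag}. Since $Y$ has bidegree $(0,0)$, we
have $Y=[X,Z]$, where $Z$ is the component of bidegree $(-\alpha,-\beta)$ in the
planar part of $T$. As $\nu>0$, we may assume that $\beta>0$. A nonzero
polynomial field of this bidegree exists only if $\beta=1$ and $\alpha\le0$, and
it is then a multiple of $z_1^{-\alpha}\p_2=tz_2\p_2$. Therefore, for some
$c\ne0$,
\[
 Z=ct\,(qu\p_u-t\p_t),\qquad Y=ic\,(qu\p_u-2t\p_t).
\]
By \eqref{rotcond}, $ic$ is real and $q(a+b)=2m$ in every term. By \eqref{poly},
this forces $aq=bq=m$. Since $Y$ is a real rotation, Theorem~\ref{rot}(1) now
shows that $P$ has a single term and that $\mu_1=\mu_2$. Then
$\nu=(\alpha+1)\mu_1>0$ gives $\alpha=0$, and $P$ is a real multiple of
$|z_1|^{2ap}(\Re z_2)^m$.
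\end{proof}

It remains to compute the symmetries of \eqref{A} and \eqref{B}. We keep the
notation $v=z_2^n$. In \eqref{A}, the substitution $z_1\mapsto z_1+cz_2$
preserves $X=iv\p_1$ and adds $H_r(v)\Re(\bar c\bar z_2v)$ to $Q$. We call
polynomials of this last form \emph{removable}.

\begin{proposition}\label{dims}
The dimensions of $\gt,\gRe,\gIm,\g_1$ for \eqref{B} are those of row~2. For
\eqref{A}, the polynomial is equivalent to one in the row indicated below, and
these dimensions are those of that row.
\begin{enumerate}
\item For $r=1$: row~1 if $Q$ is removable; row~4 if $Q-c|z_2|^{n+1}$ is
removable for some real $c\ne0$; row~5 otherwise.
\item For $r\ge2$: row~6 if $Q$ is removable; row~9 otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
The weights are equal, so the planar part of a tubular symmetry $T$ is a
constant field $Z=\xi\p_1+\eta\p_2$. By \eqref{rigid}, the fields $Z$ that occur
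are those for which $\Re ZP$ has no mixed monomials, and $Z$ determines $T$.

For \eqref{B},
\[
 2\Re ZP=2k|z_1|^{2k-2}\Re(\xi\bar z_1)(\Re z_2)^m
 +m(\Re\eta)|z_1|^{2k}(\Re z_2)^{m-1},
\]
so $\gt=\langle i\p_2\rangle$. The polynomial also belongs to row~3, with
$(\alpha,\beta)=(0,1)$ and $(Kp,Kq)=(k,m)$. So $\gRe,\gIm,\g_1$ are
one-dimensional.

For \eqref{A}, the symmetry $[T,X]$ has planar part $in\eta z_2^{n-1}\p_1$,
which vanishes at $0$. It is thus planar and annihilates $z_2$, so $\eta=0$ by
Lemma~\ref{prop}. Now $2\Re ZP=H_r(v)\Re(\xi\bar v)$, in which each mixed
monomial $v^j\bar v^{r-j}$, $0<j<r$, has coefficient $\Re\xi$. Hence
$\dim\gt=2$ if $r=1$, and $\dim\gt=1$ if $r\ge2$.

A nonzero rotation of \eqref{A} is linear and diagonalizable, and it has $u=z_2$
as an eigenfunction. So a substitution $z_1\mapsto z_1+cz_2$ makes it diagonal,
and with it all rotations. Apply Theorem~\ref{rot} to \eqref{Gx}. A nonzero real
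diagonal rotation exists exactly when $Q=0$. A nonzero imaginary one exists
exactly when $r=1$ and $Q=c|z_2|^{n+1}$. If $c\ne0$, then $n$ is odd, and real
rescalings of $z_1$ and $w$ make $c=1$. Corollary~\ref{g1} determines $\g_1$.
\end{proof}

\begin{lemma}\label{gn}
If $P$ is equivalent to $\Re\bar z_1z_2^n$ with $n\geq2$, then $\dim\gn=2$.
Otherwise $\gn=0$.
\end{lemma}

\begin{proof}
Let $S\in\gn$ be nonzero and homogeneous. Then $T=[W,S]$ is a nonzero tubular
symmetry, and $S=wT+S_0$ for a rigid field $S_0$. By Theorem~\ref{tub}, both
weights equal $1/d$, where $d=\deg P$. So $S$ has weight $1-1/d$ and
$\nu\ge1/d$. The symmetry $[X,S]=w[X,T]+[X,S_0]$ has weight at least $1$ and no
term $w^2\p_w$, so it vanishes by Theorem~\ref{KMZ} and (N). Thus $X$ commutes
with $T$ and with $S_0$.

Use the coordinates of Lemma~\ref{commute}, in which $d=rn+1$, and write
$S_0=Z+h\p_w$. Since $Zu$ and $Zt$ are first integrals,
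\[
 Z=\gamma v^ru\p_u+\delta u^{d-n}\p_t,\qquad\gamma,\delta\in\C .
\]
At the points where $w=iP$, condition \eqref{tang} reads
\[
 2\Re ZP=\bigl(\Re v^r+H_r(v)\Re v\bigr)P+\Im h=H_{r+1}(v)P+\Im h .
\]
Here $\Im h=0$, because all the other monomials are mixed. By \eqref{Gx} we have
$P=Gx+Q$ with $G=\sum_{j=1}^rv^j\bar v^{\,r+1-j}$. The coefficients of $x$ give
\[
 2\Re(\gamma v^ruG_u)=H_{r+1}(v)\,G .
\]
Comparing the coefficients of $v^{r+j}\bar v^{\,r+1-j}$, we find
$n\gamma j=r+1-j$ for $1\le j\le r$. The cases $j=1$ and $j=r$ force $r=1$ and
$\gamma=1/n$. The terms without $x$ now give
\[
 2\Re\bigl(v(Q-\tfrac1nuQ_u)\bigr)=|v|^2\Re\delta u .
\]
Write $Q=\sum_{j=1}^nq_ju^j\bar u^{\,n+1-j}$. For $1<j<n$, the coefficient of
$u^{n+j}\bar u^{\,n+1-j}$ shows that $(1-j/n)q_j=0$. So
$Q=2\Re(q_n\bar z_2v)$, which is removable.

Conversely, for $P=\Re\bar z_1v$ and every $\xi\in\C$, the field
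\[
 w\bigl(\xi\p_1+i\bar\xi v\p_w\bigr)+i\bar\xi v\bigl(z_1\p_1+\tfrac1nz_2\p_2\bigr)
\]
satisfies \eqref{tang}. Since $\gn$ embeds in $\gt$, its dimension is exactly $2$.
\end{proof}

\begin{example}\label{new}
Take $n=r=3$ and $Q=0$ in \eqref{A}:
\[
 \Im w=\bigl(z_2^6+|z_2|^6+\bar z_2^6\bigr)\Re\bar z_1z_2^3 .
\]
If $f_1P_{z_1}+f_2P_{z_2}=0$, the coefficient of $\bar z_1$ gives $f_2=0$, and
then $f_1=0$. So (N) holds. As $P$ is homogeneous of degree $10$ and depends on
both variables in all linear coordinates, the multitype is $(10,10)$. One sees
directly from \eqref{rigid} that $iz_2^3\p_1$ and $i\p_1+z_2^9\p_w$ are
symmetries. By Proposition~\ref{dims} and Lemma~\ref{gn}, $\dim\g=5$ and
$\dim\gt=1$.

The only models with these dimensions in \cite[Theorem~4.1]{KLM} are
$\Im w=\Re z_2^n\Re\bar z_1z_2^n$, whose type $2n+1$ is odd. The type, $\dim\g$,
and the dimension $1+\dim\gt$ of the space $\{S(0):S\in\g\}$ are biholomorphic
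invariants. Hence our model is missing from that list. The omission corresponds
to \cite[Lemma~4.5]{KLM}, according to which $R\,\Im v$ is pluriharmonic only
when $R$ is constant or a multiple of $\Re v$. For $r\ge3$, the function
$R=H_r(v)$ is a counterexample.
\end{example}

\section{Solitary exotic symmetries and the classification}\label{sec:sol}

\begin{proposition}\label{solitary}
We have $\dim\g=3$ if and only if there are no nonzero rotations and no nonzero
tubular symmetries. This is the case, in particular, if $X$ does not take the
monomial form \eqref{ut} in any coordinates.
\end{proposition}

\begin{proof}
Without tubular symmetries $\gn=0$, and without rotations $\g_1=0$ by
Corollary~\ref{g1}. This gives the first assertion. The second follows from
Theorem~\ref{diag} and Lemma~\ref{commute}, since a tubular symmetry of largest
weight either commutes with $X$ or produces a nonzero rotation.
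\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions about $\gc$, $\g_0$ and $\gn$ are contained in
Proposition~\ref{normal}, Theorems~\ref{diag} and~\ref{rot}, and Lemma~\ref{gn}.
Suppose that $\dim\g>3$. If $\gt\ne0$, Theorem~\ref{tub} and
Proposition~\ref{dims} place the model in one of the rows 1, 2, 4, 5, 6, 9. If
$\gt=0$, there is a nonzero rotation by Proposition~\ref{solitary}.
Theorems~\ref{diag} and~\ref{rot} and Corollary~\ref{g1} then place the model in
row 7, 8 or 3, according as it has real rotations only, imaginary rotations
only, or both. In each case the dimensions are exactly those of the row.

Conversely, every polynomial in the table is a polynomial in $u,\bar u,\Re t$
for suitable monomials \eqref{ut}, so the field $X$ in \eqref{ut} is an exotic
symmetry. By Theorem~\ref{rot}, Corollary~\ref{g1}, Proposition~\ref{dims} and
Lemma~\ref{gn}, each summand of $\g$ has at least the dimension listed in the
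row of that polynomial. The rows have distinct lists of dimensions and are
arranged by decreasing $\dim\g$. So the row found in the preceding paragraph is
the first one containing an equivalent polynomial.
\end{proof}

\begin{thebibliography}{10}

\bibitem{C} D. Catlin, \emph{Boundary invariants of pseudoconvex domains},
Ann. of Math. \textbf{120} (1984), 529--586.

\bibitem{CM} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex
manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{F} G. Freudenburg, \emph{Algebraic theory of locally nilpotent
derivations}, Encyclopaedia Math. Sci. \textbf{136}, Springer, 2006.

\bibitem{K10} M. Kol\'a\v r, \emph{The Catlin multitype and biholomorphic
equivalence of models}, Int. Math. Res. Not. IMRN (2010), no.~18, 3530--3548.

\bibitem{KLM} M. Kol\'a\v r, P. Liczman and F. Meylan, \emph{Classification of
polynomial models without 2-jet determination in $\C^3$}, arXiv:2501.04530
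(January 2025).

\bibitem{KM11} M. Kol\'a\v r and F. Meylan, \emph{Chern--Moser operators and
weighted jet determination problems}, Contemp. Math. \textbf{550} (2011),
75--88.

\bibitem{KM16} M. Kol\'a\v r and F. Meylan, \emph{Higher order symmetries of
real hypersurfaces in $\C^3$}, Proc. Amer. Math. Soc. \textbf{144} (2016),
4807--4818.

\bibitem{KM19} M. Kol\'a\v r and F. Meylan, \emph{Nonlinear CR automorphisms of
Levi degenerate hypersurfaces and a new gap phenomenon}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) \textbf{19} (2019), 847--868.

\bibitem{KMZ} M. Kol\'a\v r, F. Meylan and D. Zaitsev, \emph{Chern--Moser
operators and polynomial models in CR geometry}, Adv. Math. \textbf{263}
(2014), 321--356.

\bibitem{Po} H. Poincar\'e, \emph{Les fonctions analytiques de deux variables et
la repr\'esentation conforme}, Rend. Circ. Mat. Palermo \textbf{23} (1907),
185--220.

\end{thebibliography}

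\end{document}
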